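# The component spaces of Julia sets of postcritically bounded polynomial semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sumi proved that the components of the Julia set of a postcritically bounded polynomial semigroup are totally ordered. He also proved that, with finitely many generators, their number can be any $n\in\mathbb N\cup\{\aleph_0\}$. We determine exactly which spaces of components occur for finitely generated semigroups. They are the nonempty zero-dimensional compact metrizable spaces, except the countable ones whose Cantor–Bendixson height is a limit ordinal. All of them are realized by a bounded number of monomials of one fixed degree.

## 1. Introduction

Let $\mathcal G$ be the class of semigroups of polynomials, all of degree at least two, whose finite critical values form a bounded set. The Julia set $J(G)$ is the set where $G$ is not normal. Let $\mathcal J_G$ be the space of components of $J(G)$, with the quotient topology. For connected sets in $\mathbb C$, write $E_1<E_2$ if $E_1$ lies in a bounded component of $\mathbb C\setminus E_2$.

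### Previous results

- Sumi [S1, Theorems 2.7, 2.20] proved that $(\mathcal J_G,\le)$ is totally ordered for $G\in\mathcal G$. He bounded $\#\mathcal J_G$ by the number of components for an associated semigroup of monomials [S1, Corollary 2.13]. He realized $n$ components with $2n$ generators, and a convergent sequence of components with three generators [S1, §2.4].
- Stankewitz and Sumi [SS, Theorem 1.23] realized every finite number of components with four generators, which is optimal.
- Sumi [S2] described $\mathcal J_G$, for finitely generated $G$, as an inverse limit of finite sets. For two generators it is a point or a Cantor set [S3].

As far as I know, the possible spaces $\mathcal J_G$ had not been determined, and no finitely generated example with $\mathcal J_G$ countable of infinite height was known.

### New results

Write $X^{(\alpha)}$ for the $\alpha$-th Cantor–Bendixson derivative of $X$. The *height* of a nonempty countable compact metrizable space is the ordinal $\alpha$ for which $X^{(\alpha)}$ is finite and nonempty. The points of $X^{(\alpha)}$ are its *top points*. By the Mazurkiewicz–Sierpiński theorem, the height and the number of top points determine $X$, and every countable height occurs. Zero is not counted as a limit ordinal.

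**Theorem A.** There are absolute constants $n_0$ and $d$ such that the following are equivalent for a topological space $X$.

- (a) $X$ is homeomorphic to $\mathcal J_G$ for some finitely generated $G\in\mathcal G$.
- (b) $X$ is homeomorphic to $\mathcal J_G$ for some $G=\langle c_1z^d,\dots,c_nz^d\rangle$ with $n\le n_0$ and all $c_i>0$.
- (c) $X$ is nonempty, compact, metrizable and zero-dimensional, and is not a countable space of limit height.

For finitely generated $G\in\mathcal G$, the ordered space $\mathcal J_G$ is isomorphic to a compact totally disconnected subset of $\mathbb R$ (see §2). The next theorem is a converse.

**Theorem B.** Let $K\subset\mathbb R$ be compact and totally disconnected, and suppose that its isolated points are not dense in it. Then there is an order-preserving homeomorphism $K\to\mathcal J_G$ for some $G$ as in (b).

Appending a Cantor set shows that *every* compact totally disconnected subset of $\mathbb R$ occurs, with its order, as a clopen initial segment of such a $\mathcal J_G$.

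The semigroups in (b) are hyperbolic: their postcritical set $\{0,\infty\}$ lies in the Fatou set. So one finite-dimensional family of hyperbolic semigroups contains uncountably many pairwise non-homeomorphic Julia sets.

Condition (c) comes from the following theorem of Nowak [N] and Banakh–Nowak–Strobin [BNS, Theorem 1]. Call $X$ a *topological fractal* if $X=\bigcup f_i(X)$ for finitely many continuous self-maps such that, for every open cover, the image of each sufficiently long composition lies in one member of the cover.

**Theorem C (known).** A nonempty zero-dimensional compact metrizable space is a topological fractal if and only if it is not countable of limit height.

We use Theorem C only for necessity. Its maps may be arbitrary continuous maps, whereas our constructions have only finitely many real coefficients available. We store the space in the digits of these coefficients, and use overlaps in a self-similar set to read the digits. The main difficulty is that the reading mechanism creates components of its own.

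The formalism borrows from the graph-directed constructions of Mauldin and Williams, from alternating automata, and from automata with advice. Jolivet and Kari [JK] used automata in a related way for self-affine sets.

## 2. Proof that (a) implies (c)

Let $G=\langle h_1,\dots,h_n\rangle\in\mathcal G$ and $X=\mathcal J_G$. As the component space of a compact metric space, $X$ is compact, metrizable and zero-dimensional. We may assume that $J(G)$ is disconnected. We use these facts from [S1].

- $X$ is totally ordered. Its elements are nondegenerate continua in $\mathbb C$, and it has extreme elements $J_{\min}$ and $J_{\max}$ (Theorems 2.7, 2.20).
- For $g\in G$ and $J\in X$, the set $g^{-1}(J)$ is connected and lies in a component $g^*(J)\in X$ (Theorem 2.7).
- $J(G)=\bigcup_i h_i^{-1}(J(G))$ (Lemma 3.1). Hence $X=\bigcup_i h_i^*(X)$.
- If $J_1<J_2$, some doubly connected Fatou component $A$ satisfies $J_1<A<J_2$ (Lemma 4.4).

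Each $g^*$ is continuous. Indeed, let $V$ be clopen in $J(G)$. The compact sets $g(g^{-1}(J(G))\cap V)$ and $g(g^{-1}(J(G))\setminus V)$ partition $J(G)$, and the first is the union of the components $J$ with $g^*(J)\subset V$.

In each bounded doubly connected Fatou component $A$, choose essential Jordan curves $\zeta_A<\zeta_A'$. The components inside $\zeta_A$ form a clopen initial segment $V_A$ of $X$. Any other component surrounds the inner boundary of $A$, and hence surrounds $A$. The countably many sets $V_A$ separate points. Therefore $J\mapsto\sum_{k:\,J\notin V_{A_k}}3^{-k}$ is an order-preserving embedding of $X$ in $\mathbb R$.

Let $\kappa$ be the logarithm of logarithmic capacity. On nondegenerate continua, $\kappa$ is strictly increasing for $<$ [S1, Lemma 4.8]. If $g$ has leading coefficient $a$, then pulling back the Green function gives
$$\kappa(g^{-1}E)=\frac{\kappa(E)-\log|a|}{\deg g}.$$
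Thus, if $g^*(X)$ meets both $V_A$ and its complement,
$$0<\kappa(\zeta_A')-\kappa(\zeta_A)\le\frac{\kappa(J_{\max})-\kappa(J_{\min})}{\deg g}.$$
For fixed $A$ this bounds the word length of $g$. Every open cover of $X$ is refined by the partition generated by finitely many $V_A$. So $X$ is a topological fractal, and Theorem C gives (c). ∎

Clearly (b) implies (a). It remains to prove (c)$\Rightarrow$(b) and Theorem B.

## 3. Orders and languages

For a countable linear order $L$, possibly empty, let $X(L)\subset 2^L$ be the compact ordered space of initial segments, or *cuts*, of $L$. If the bounded gaps of a nonempty compact set $M\subset\mathbb R$ have order type $L$, then the ordered component space of $M$ is $X(L)$. In particular, every nonempty zero-dimensional compact metrizable space is some $X(L)$. Also
$$X(L_1+1+L_2)=X(L_1)\sqcup X(L_2).\tag{1}$$

If $f:Y\to Z$ is a finite-to-one continuous surjection of compact metric spaces, then
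$$f(Y^{(\beta)})=Z^{(\beta)}\quad\text{for all }\beta.\tag{2}$$
The successor step follows by taking convergent sequences, and the limit step by compactness.

Now let $L$ be a prefix-free set of words over a finite subset of $\mathbb Z$, ordered lexicographically. Let $\partial L$ be the compact set of infinite words all of whose prefixes extend to words of $L$.

**Lemma 1.** There is a continuous surjection $\partial L\to X(L)^{(1)}$ that is at most two-to-one. Hence it maps $(\partial L)^{(\beta)}$ onto $X(L)^{(1+\beta)}$.

*Proof.* Put $\rho(y)=\{w\in L:w<y\}$ for $y\in L\cup\partial L$. Whether $w<y$ depends only on the first $|w|$ symbols of $y$, so $\rho$ is continuous for symbolwise convergence. It is injective on $L$. The accumulation points of $L$ form $\partial L$, and those of $\rho(L)$ form $X(L)^{(1)}$. By compactness, $\rho(\partial L)=X(L)^{(1)}$.

If $y_1<y_2<y_3$ in $\partial L$, then words of $L$ close to $y_2$ show that $\rho(y_1)\ne\rho(y_3)$. The last assertion follows from (2). ∎

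## 4. From machines to monomials

A *machine* has a finite set $Q$ of states and finitely many *transitions*, at most one for each $(q,s)\in Q\times\mathbb Z$. A transition either *accepts*, or specifies a next state and a finite, possibly empty, list of *launches* $(p,a)$. Here $p\in Q$, and $a=(a_1,a_2,\dots)$ is an integer sequence called the *advice*.

A *process* has a state and an *offset* $c=(c_1,c_2,\dots)$. The *run* from $q$ on an integer word $w$ starts with one process, the *root*, in state $q$ with zero offset. At time $t=1,2,\dots$, every live process reads $w_t+c_t$.

- If it has no transition for this symbol, the whole run *fails*.
- If its transition accepts, the process ceases to be live.
- Otherwise it moves to the next state. Each launch $(p,a)$ creates a live *child* in state $p$ with offset $c'_{t+n}=c_{t+n}+a_n$ for $n\ge1$. The child first reads at time $t+1$.

Let $L(q)$ be the set of words $w$ on which the run does not fail and the last live processes accept exactly at time $|w|$. This set is prefix-free.

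The machine has *size at most $N$* if:

- (i) the number of states, the number of launches per transition, and the absolute values of all transition symbols and advice entries are at most $N$;
- (ii) in every run from any state that has not failed by time $t$, every process live after step $t$ satisfies $|c_{t+n}|\le Nn$ for all $n\ge1$.

In particular, the symbols of words in $L(q)$ then have absolute value at most $2N$.

**Proposition 2.** For each $N$ there are $d$ and $n_0$ with the following property. For every machine of size at most $N$ and every enumeration $q_1,\dots,q_r$ of its states, some $G$ as in Theorem A(b) satisfies
$$\mathcal J_G\cong X\big(L(q_1)+\dots+L(q_r)\big)$$
as ordered spaces.

*Proof.* Put $R=4N+4$, $D=5R$, $d=10DN$, $W=(-1,1)$, and
$$\phi_s(x)=\frac{x+Ds}{d},\qquad \phi_w=\phi_{w_1}\circ\dots\circ\phi_{w_{|w|}},\qquad v(a)=D\sum_{n\ge1}a_nd^{-n}.$$
The intervals $\phi_s([-2,2])$ are disjoint and ordered like $s$. For $|s|\le2N$ they lie in $[-\frac12,\frac12]$. Every advice has $|v(a)|<\frac12$.

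*Step 1: open sets.* Define $U_q^0=\emptyset$ and $U_q^{n+1}=\bigcup_s\phi_s(B^n_{q,s})$, the union being over the transitions from $q$. Here $B^n_{q,s}=W$ for an accepting transition. For a transition with next state $q'$,
$$B^n_{q,s}=U^n_{q'}\cap\bigcap_{\text{launches }(p,a)}\big(U^n_p-v(a)\big).$$
These open subsets of $W$ increase with $n$. Their unions $U_q$ and $B_{q,s}$ satisfy the same equations. We claim that the components of $U_q$ are ordered like $L(q)$.

For a process $\pi$ with state $q(\pi)$ and offset $c$, let $v_t(\pi)=v(c_{t+1},c_{t+2},\dots)$. If $\pi$ is live after step $t$, then (ii) gives
$$|v_{t+1}(\pi)|\le DN\sum_{n\ge1}(n+1)d^{-n}<\tfrac12 .$$
Since $v_t(\pi)=\phi_{c_{t+1}}(v_{t+1}(\pi))$, we have
$$U^{n+1}_{q(\pi)}-v_t(\pi)=\bigcup_s\phi_s\big(B^n_{q(\pi),\,s+c_{t+1}}-v_{t+1}(\pi)\big).\tag{3}$$

Consider the run from $q$ on a word $w$ of length $t$, and suppose that it does not fail. Let $V_w^n$ be the intersection of the sets $U^n_{q(\pi)}-v_t(\pi)$ over the processes live after step $t$. Let $H_w$ be the intersection of the sets $W-v_t(\pi)$ over the processes that accept at time $t$. Empty intersections equal $\mathbb R$. Then $H_w$ is an open interval containing $[-\frac12,\frac12]$.

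Suppose some process is still live. The sets in parentheses in (3) lie in $(-2,2)$. So intersecting (3) over the live processes gives
$$V_w^{n+1}=\bigcup_s\phi_s(H_{ws}\cap V^n_{ws}),$$
where $s$ ranges over the symbols causing no failure. Also $V^0_w=\emptyset$ in this case, whereas $V_w^n=\mathbb R$ for $w\in L(q)$. Unfolding the recursion from the empty word yields
$$U_q=\bigcup_{w\in L(q)}\phi_w(H_w).$$
The sets $H_u$ for proper prefixes $u$ impose no condition, because they contain $[-\frac12,\frac12]$. For $w\in L(q)$ we have $H_w\subset(-2,2)$. So the displayed intervals are disjoint and lexicographically ordered, which proves the claim.

*Step 2: a self-similar set.* Put $b_{q_j}=R+4j$ and
$$M=[0,3R]\setminus\bigcup_q(b_q+U_q).$$
Its bounded gaps have order type $L(q_1)+\dots+L(q_r)$. They lie in the disjoint *cells* $C_{q,s}=b_q+\phi_s(W)$, one for each transition. We write $M$ as a finite union of sets $(M+\tau)/d$.

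Cells of accepting transitions are disjoint from $M$. For any other transition $(q,s)$, let $(p,a)$ range over its launches together with $(q',0)$, where $q'$ is the next state. Put
$$f(x)=b_q+\phi_s\big(x-b_p-v(a)\big).$$
Then $f(M)\subset b_q+\phi_s([-3R,3R])$. This interval lies in $b_q+W$ and meets no cell other than $C_{q,s}$. For $x\in W$,
$$b_q+\phi_s(x)\in f(M)\iff x\notin U_p-v(a).$$
Hence these sets $f(M)$ lie in $M$ and together cover $M\cap C_{q,s}$.

The part of $M$ outside the cells consists of at most $N(2N+1)+1$ closed intervals, each of length at least $(D-2)/d\ge4R/d$. Since $M\supset[0,R]\cup[2R,3R]$, we have $M\cup(M+R)=[0,4R]$. So each of these intervals is a union of at most $2d$ translates of $M/d$.

Thus $M$ is the attractor of maps $f_i(x)=(x+\tau_i)/d$, whose number is bounded in terms of $N$.

*Step 3: monomials.* Let $G$ be generated by the maps $\exp(-\tau_i)z^d$. Their preimages act on circles $\{\log|z|=x\}$ by the $f_i$. So the Julia sets of the elements of $G$ are the circles whose logarithmic radii are fixed points of compositions of the $f_i$. These fixed points form a dense subset of $M$. Since $J(G)=\overline{\bigcup_{g\in G}J(g)}$ [HM, Corollary 3.1], we get $J(G)=\{z:\log|z|\in M\}$. ∎

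All machines below have size bounded by one absolute constant. This fixes $d$ and $n_0$.

## 5. The basic machine

We use four *ticks* $\theta_j^\sigma$, each with a *sign* $\sigma$ and a *label* $j$, and two *marks* $\mathsf m,\mathsf e$:
$$\theta_0^+=10,\quad\theta_1^+=10^2,\quad\theta_0^-=10^3,\quad\theta_1^-=10^4,\qquad \mathsf m=10^5,\quad\mathsf e=10^6 .$$
A *letter* is a sum $\mu+\theta$, where $\mu$ is $0$ or a mark and $\theta$ is $0$ or a tick. This decomposition is unique. Adding a tick to a letter that already has a tick does not give a letter.

Make the integers $k\ge3$ into a forest by giving $k$ the two successors $2^k$ and $2^k-1$. There are infinitely many roots, including $3,4,5$. For a root $r$ and a binary word $u$, define the vertex $r_u$ by
$$r_\emptyset=r,\qquad r_{u0}=2^{r_u},\qquad r_{u1}=2^{r_u}-1 .$$

Fix an arbitrary set $E$ of vertices, with indicator function $\ell$. For $\epsilon\in\{0,1\}$, let $a^\epsilon$ have the entry $\theta^+_{\ell(k)}$ at position $2^k+\epsilon k$ for each $k\ge3$, and zeros elsewhere.

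The *testers* $T_0,T_1$ are the following finite automata. They read only letters without a negative tick.

- $T_0$ halts at the first mark. It accepts if that letter has a tick, which must have label $1$ when the mark is $\mathsf e$. Otherwise it fails.
- $T_1$ accepts at the first mark if that mark is $\mathsf e$. Otherwise it halts at the second mark. It accepts if the current or preceding letter has a tick, and at least two ticks have been read strictly after the first mark, counting the current letter. Otherwise it fails.

The machine has one further state, $\mathsf{main}$. On $0$ it stays in $\mathsf{main}$. On $\mathsf m$ it stays in $\mathsf{main}$ and launches $(T_0,a^0)$ and $(T_1,a^1)$. On $\mathsf e$ it accepts. Write $[k]=\mathsf m\,0^{2^k-1}$.

**Lemma 3.** $L(\mathsf{main})$ consists of the words $0^n\mathsf e$ and $0^n[k_1]\cdots[k_h]\mathsf e$, where $n\ge0$, $h\ge1$, each $k_{i+1}$ is a successor of $k_i$, and $k_h\in E$.

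*Proof.* The copies of $T_0$ impose exactly two conditions: consecutive marks are at distances $2^k$ with $k\ge3$, and the last such $k$ lies in $E$.

Consider consecutive distances $2^k,2^{k'}$. The first condition of $T_1$ says that $2^k+2^{k'}=2^j+j+i$ for some $j\ge3$ and $i\in\{0,1\}$. Since $0<j+i<2^j$, this means that $k\ne k'$, $\max(k,k')=j$ and $2^{\min(k,k')}=j+i$.

If $k>k'$, only one tick is read after the first mark, so $T_1$ fails. If $k<k'$, the ticks with indices $k,\dots,k'$ are read, so $T_1$ accepts. Thus $T_1$ accepts exactly when $k'\in\{2^k,2^k-1\}$. ∎

## 6. Theorem B and the uncountable spaces

Every state contributes to the order in Proposition 2. We first arrange that all unwanted contributions are built from one order of our choice.

**Proposition 4.** Let $L_1,L_2,\Lambda$ be countable linear orders. There are a countable order $I$ and a semigroup $G$ as in Theorem A(b) such that, as ordered spaces,
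$$\mathcal J_G\cong X\Big(L_1+\Lambda+\sum_{I}(\Lambda+1+\Lambda)+L_2\Big).$$

*Proof.* Put $L_3=\Lambda$. The prefix-free set $\{00,11\}^*01$ is densely ordered, so it has subsets $A_i\cong L_i$ for $i=1,2,3$. Take
$$E=\{(i+2)_u:\ i=1,2,3,\ u\in A_i\},$$
and modify the basic machine as follows.

1. Add states $p,p'$, each accepting on $0$. On $\mathsf e$, let $\mathsf{main}$ move to $p$ instead of accepting.
2. Add finite automata $F_1,F_2,F_3$, without launches. The automaton $F_i$ reads a word in $0^{2^{i+2}-1}\mathsf m\{0,\mathsf m\}^*\mathsf e$ and then enters $p'$.
3. Add states $z_1,z_2,z_3$. The only transition of $z_i$ is on $\mathsf m$. It acts like that of $\mathsf{main}$ and also launches $(F_i,0)$.
4. For every accepting transition $(q,s)$ with $q\ne p'$, add transitions $(q,s\pm1)$ to $z_3$. Add transitions $(p',\pm2)$ to $z_3$.

A launched tester never uses the transitions in item 4, because it reads multiples of $10$ until it halts. When a launched $F_i$ reaches $p'$, its parent reaches $p$, and the only symbol allowed by both is $0$. Hence only the root ever launches, and the size is absolutely bounded.

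By this observation and Lemma 3, with $r=i+2$,
$$L(z_i)=\{[r][r_{u_1}][r_{u_1u_2}]\cdots[r_u]\,\mathsf e\,0:\ u\in A_i\}.$$
Marks are positive and $r_{u0}>r_{u1}$, so this coding preserves the lexicographic order. Thus $L(z_i)\cong L_i$.

For every other state, item 4 replaces each word $ws$ of its language by the convex set
$$w(s-j)L(z_3)\ \cup\ \{ws\}\ \cup\ w(s+j)L(z_3),$$
where $j$ is $1$ or $2$. This set has order type $\Lambda+1+\Lambda$. Apply Proposition 2, listing $z_1$, then $z_3$, then the other states, and $z_2$ last. ∎

**Proof of Theorem B.** By hypothesis, some interval with endpoints outside $K$ meets $K$ in a Cantor set. So the gap order of $K$ has the form $L_1+\mathbb Q+L_2$. Apply Proposition 4 with $\Lambda=\mathbb Q$. The order between $L_1$ and $L_2$ is countable, dense and without endpoints, so it is again $\mathbb Q$. ∎

For general uncountable spaces we need a substitute for the Cantor set. A point of $Z^{(\beta)}\setminus Z^{(\beta+1)}$ has *rank* $\beta$. The points without rank form the *perfect kernel*. Call an uncountable zero-dimensional compact metrizable space *$\alpha$-uniform* if all ranks are less than $\alpha$, and every neighbourhood of every kernel point contains points of each rank less than $\alpha$.

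**Lemma 5.** Every uncountable zero-dimensional compact metrizable space has a clopen $\alpha$-uniform subset, for some $\alpha$. Any two $\alpha$-uniform spaces are homeomorphic.

*Proof.* The ranks occurring in a clopen set $Z$ form an ordinal $\alpha(Z)$. Choose an uncountable clopen $Z$ with $\alpha(Z)$ minimal. Clopen neighbourhoods of kernel points are uncountable, so $Z$ is $\alpha(Z)$-uniform.

For uniqueness we use Vaught's back-and-forth method. Say that clopen subsets of the two spaces *match* if both are uncountable, or both are countable and homeomorphic. Suppose $A$ matches $B$ and $A=A_1\sqcup A_2$ with $A_1,A_2$ nonempty and clopen. We find a matching splitting of $B$.

This is clear if $A$ is countable, or if both $A_i$ are uncountable. In the remaining case, say $A_1$ is countable of height $\beta<\alpha$ with $n$ top points, and $A_2$ is uncountable. Then $B$ has infinitely many points of rank $\beta$. The union of small clopen neighbourhoods of $n$ of them is homeomorphic to $A_1$, and its complement in $B$ is uncountable.

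Refining alternately on the two sides gives matched clopen partitions with mesh tending to zero. These define a homeomorphism. ∎

**Proof of (c)$\Rightarrow$(b) for uncountable $X$.** Write $X=Y\sqcup Z$ with $Z$ clopen and $\alpha$-uniform. Call a countable order $\Lambda$ *good* if $X(\Lambda)$ is $\alpha$-uniform and its least and greatest points lie in its kernel.

There is a good $\Lambda$ with $X(\Lambda)\cong Z$. To see this, embed $Z$ in the Cantor set, and move two kernel points to the extreme points by a homeomorphism of the Cantor set. By (1), $\Lambda+1+\Lambda$ is also good.

Every nonempty countable sum of good orders is good. Indeed, near a cut that splits a summand $\Lambda_i$, the space coincides with $X(\Lambda_i)$. Every neighbourhood of any other cut contains a relative neighbourhood of an extreme point of some $X(\Lambda_i)$. It is therefore uncountable and contains points of every rank less than $\alpha$.

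Apply Proposition 4 with this $\Lambda$ and $L_2=\emptyset$. Take $L_1=\emptyset$ if $Y=\emptyset$. Otherwise take $L_1=L_Y+1$, where $X(L_Y)\cong Y$. By (1) and Lemma 5, $\mathcal J_G\cong Y\sqcup Z$. ∎

## 7. Making the testers countable

A tester can read uncountably many tick sequences, so it contributes uncountably many components. We now make the testers check their own ticks, using further processes called guards. Guards are checked by guards in turn, to unbounded depth. We start again from the machine of §5.

**Fuses.** Each tester and guard has a *fuse*, equal to $1$ or $2$. The fuse *fires* on the mark $\mathsf e$, and on the mark $\mathsf m$ if it equals $1$. A fuse equal to $2$ becomes $1$ on $\mathsf m$. The testers $T_0$ and $T_1$ start with fuses $1$ and $2$, so they halt exactly when the fuse fires.

**Guards.** A guard has a sign, a label $j$ and a fuse. It fails on any symbol that is not a letter, and accepts as soon as its fuse fires. Apart from that, it looks only at the tick parts of the letters.

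Write $S$ for a tick of the guard's own sign, $S_j$ for such a tick with label $j$, $O$ for a tick of the opposite sign, and $0$ for no tick. The guard accepts on completing one of the following patterns, and fails as soon as none is possible:

- (P1) $S$
- (P2) $0^+(S\,0^+)^*\,S_j\,O\,S$
- (P3) $0^+(S\,0^+)^*\,S_j\,O\,0^+\,S\,0\,0^+\,O$

Here $^*$ means zero or more repetitions and $^+$ means one or more. These rules need only finitely many states.

A live guard is *active* until it reads its first $O$; this is recorded in its state. A live tester has sign $+$ and is always active. The *drift* $\epsilon$ of a process is $1$ for $T_1$, and $0$ for $T_0$ and for guards.

**Launch rule.** Suppose an active process with sign $\sigma$ and drift $\epsilon$ reads the tick $\theta^\sigma_j$ and does not halt. Then it launches a guard with sign $-\sigma$, label $j$, and a copy of its own updated fuse. The advice has the entry $\theta^{-\sigma}_{\ell(k)}$ at position $2^k-1+\epsilon$ for each $k\ge3$, and zeros elsewhere.

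The idea is that a guard's advice announces the next tick of its parent one step early.

**Lemma 6.** In a run that has not failed, the parent of every live non-root guard is active.

*Proof.* We use induction on time. Let $\pi$ be active after step $t-1$, with a live child guard $\pi'$. They have equal fuses and read the same marks. Since there is no failure, each tick read by $\pi$ is read unchanged by $\pi'$.

If the fuse of $\pi$ fires at time $t$, so does that of $\pi'$. A guard that accepts by (P1) has no children. The only other way for $\pi$ to stop being active is to read its first $O$ at time $t$, after an $S$ at time $t-1$.

In that case $\pi'$ reads a tick of its own sign at time $t$. If it was launched at time $t-1$, it accepts by (P1). If it was launched earlier, it read an $O$ at time $t-1$. That $O$ was its first, since $\pi'$ is still live. So it now accepts by (P2). ∎

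**Lemma 7.** The machine with guards has absolutely bounded size.

*Proof.* Only condition (ii) needs proof. Let $\pi_0,\dots,\pi_h$ be the line of descent from the root to a process that is live after step $t$. Let $t_1<\dots<t_h\le t$ be the launch times. The offset of $\pi_h$ is the sum of the shifted advice sequences of $\pi_1,\dots,\pi_h$. We may assume $h\ge4$.

For $2\le i\le h-1$, both $\pi_{i-1}$ and $\pi_i$ are active by Lemma 6. They have opposite signs. Therefore:

$(*)$ $\pi_{i-1}$ read no tick during $(t_i,t]$, and the ticks read so far by $\pi_i$ are exactly those of its own advice.

Let $s_i$ be the first time after $t$ at which the advice of $\pi_i$ has a tick. Let $2\le i\le h-3$. By $(*)$ for $i$ and $i+1$, the last tick of that advice up to time $t$ is at $t_{i+1}$. Hence $s_i=t_{i+1}+2^k$ for some $k\ge3$. So the advice of $\pi_{i+1}$ has a tick at time $s_i-1\ge t$.

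By $(*)$ for $i+1$ and $i+2$, the last tick of the advice of $\pi_{i+1}$ up to time $t$ is at $t_{i+2}<t$. Thus $s_i-1>t$, and $s_{i+1}<s_i$.

We conclude that $s_2>\dots>s_{h-2}>t$. At most $n$ of the corresponding advice sequences are nonzero at time $t+n$. Adding the remaining three gives $|c_{t+n}|\le10^4(n+3)$. ∎

**Lemma 8.** The guards do not change $L(\mathsf{main})$.

*Proof.* By Lemma 6, guards never outlive the testers. So it suffices to show that no guard fails on a word of the old language.

Call a tester or guard *honest* if, up to and including the step at which it stops being active, it reads exactly the ticks of its own advice, except possibly for a final $O$ immediately after one of them. Testers launched by $\mathsf{main}$ are honest. We show that a child $\pi'$ of an honest process $\pi$ does not fail, and that it is honest or launches nothing.

Let $\pi$ have drift $\epsilon$, and let it launch $\pi'$ at its advice tick of index $k$. Then $\pi'$ has label $\ell(k)$. Measured from the launch, the next two advice ticks of $\pi$ are at
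$$2^k+\epsilon\quad\text{and}\quad3\cdot2^k+2\epsilon .$$
The advice ticks of $\pi'$ with indices $k,k+1,k+2$ are at
$$2^k-1+\epsilon,\qquad 2^{k+1}-1+\epsilon,\qquad 2^{k+2}-1+\epsilon ,$$
and the first of these has label $\ell(k)$. Hence, unless the fuse stops it earlier, $\pi'$ reads:

- (P1), if $\pi$ reads an $O$ just after its tick of index $k$;
- (P2), if $\pi$ reads an $O$ just after its tick of index $k+1$;
- (P3), otherwise.

In the first case $\pi'$ launches nothing. In the other two it is honest. ∎

**Lemma 9.** For every state $q$ of a tester or guard, $X(L(q))$ is countable of height at most $8$.

*Proof.* Let $y\in\partial L(q)$. The run on $y$ neither fails nor ends, so by Lemma 6 the root lives forever. Thus $y$ has at most one mark, and no fuse fires.

Let $\epsilon$ be the drift of the root. Let $t_1<t_2<\cdots$ be the finite or infinite list of times at which the root, while active, reads a tick of its own sign.

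Suppose $t_{i+1}$ exists. The guard launched at $t_i$ reads only the ticks of its advice before $t_{i+1}$, and reads its first $O$ at $t_{i+1}$. Since it does not fail, there is $k_i\ge3$ such that
$$t_{i+1}-t_i=2^{k_i}+\epsilon,\quad\text{and the tick at }t_i\text{ has label }\ell(k_i).\tag{4}$$

If $t_{i+2}$ also exists, the root is still active then, so this guard must complete (P3) at time $t_{i+2}$. Hence
$$2^{k_i+1}+\epsilon+2\ \le\ t_{i+2}-t_i=2^{k_i}+2^{k_{i+1}}+2\epsilon\ <\ 2^{k_i+2}-1+\epsilon .$$
It follows that $2^{k_i}<2^{k_{i+1}}<3\cdot2^{k_i}$, so
$$k_{i+1}=k_i+1.\tag{5}$$

We now predict $y_t$ from $y_1\dots y_{t-1}$ by a rule $\Pi$ that does not depend on $y$. Suppose the root is active, its last two ticks were at times $t'<t''$ with $t''-t'=2^k+\epsilon$ and $k\ge3$, and $t=t''+2^{k+1}+\epsilon$. Then predict the tick with the root's sign and label $\ell(k+2)$. In all other cases predict $0$.

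By (4) and (5), the prediction can be wrong only at:

- the times $t_1$ and $t_2$;
- the last $t_i$, if there is one, and one predicted time after it;
- the time of the mark;
- the times of the remaining ticks, of which there are at most two (one $O$ and one $S$).

So $y\mapsto\big(y_t-\Pi(y_1\dots y_{t-1})\big)_{t\ge1}$ is a continuous injection of $\partial L(q)$ into the space of sequences over a finite alphabet with at most seven nonzero terms. That space is countable of height $7$. Lemma 1 finishes the proof. ∎

## 8. The countable spaces

Let $X$ be countable, with height $\alpha$ equal to zero or a successor ordinal.

In Proposition 2 we may insert, between consecutive states, a new state with a single accepting transition. By (1), we can therefore realize the disjoint union $\bigsqcup_q X(L(q))$ for any of our machines.

**Step 1: one top point.** For $\alpha\ge1$ we construct a machine with a state $q$ such that $X(L(q))$ has height $\alpha$ and one top point, while all other states give countable spaces of smaller height.

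If $\alpha\le8$, take states $q_1,\dots,q_\alpha$. On $0$, the state $q_i$ stays put. On $\mathsf m$ it moves to $q_{i-1}$, or accepts if $i=1$. Then $\partial L(q_i)$ consists of the sequences over $\{0,\mathsf m\}$ with fewer than $i$ marks. By Lemma 1, $X(L(q_i))$ has height $i$ and one top point.

If $\alpha>8$, write $\alpha=1+\gamma+1$. For each root $r$ of the forest, choose a nonempty countable compact set $K_r\subset\{0,1\}^{\mathbb N}$ of height less than $\gamma$. Do this so that every $\beta<\gamma$ is the height of infinitely many $K_r$. Use the machine of §7 with
$$E=\{r_u:\ r\text{ is a root and }u\text{ is a prefix of a point of }K_r\}.$$

For $k=r_u\in E$, let $Y_k$ be the set of infinite words $[k_1][k_2]\cdots$ that code paths in $E$ with $k_1=k$. It is homeomorphic to the set of points of $K_r$ beginning with $u$. Each vertex has only two successors. So Lemmas 3 and 8 give
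$$\partial L(\mathsf{main})=\{0^\infty\}\cup\bigcup_{n\ge0}0^nY,\qquad Y=\{\mathsf m0^\infty\}\cup\bigcup_{k\in E}Y_k .$$

The sets $Y_k$ are disjoint and clopen in $Y$, and they converge to $\mathsf m0^\infty$ as $k\to\infty$. All have height less than $\gamma$, and every such height occurs infinitely often. Hence $Y^{(\gamma)}=\{\mathsf m0^\infty\}$, and therefore $(\partial L(\mathsf{main}))^{(\gamma+1)}=\{0^\infty\}$.

By Lemma 1, $X(L(\mathsf{main}))$ has height $\alpha$ and one top point. By Lemma 9, the other states give height at most $8$.

**Step 2: $n+1$ top points, for $n\ge1$.** Let $a$ have the entry $1$ at position $n$ and zeros elsewhere. Add two states $u,u'$. On $0$, each stays put and launches $(u,a)$. On $\mathsf m$, the state $u$ accepts and the state $u'$ moves to $q$.

Launch times along a line of descent are distinct, so the new offsets have entries $0$ and $1$. The size therefore stays absolutely bounded.

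In a run from $u$ or $u'$, the new offsets vanish up to time $n$. If the first $n$ input symbols are $0$, then at time $n+1$ the root and its first child read symbols differing by $1$, and the run fails. Thus
$$L(u)=\{0^k\mathsf m:\ 0\le k<n\},\qquad L(u')=L(u)\,L(q).$$

The space $X(L(u))$ is finite. The space $X(L(u'))$ consists of $n$ copies of $X(L(q))$ glued end to end. The top point of $X(L(q))$ is not both its least and its greatest point, so no two top points are identified. By (2), $X(L(u'))$ has height $\alpha$ and $n$ top points. Together with the state $q$, this gives $n+1$ top points.

**Step 3: height zero.** The state $u$ alone gives $n+1$ points. A single state without transitions gives one point.

By the Mazurkiewicz–Sierpiński theorem, we have realized $X$. This completes the proof of Theorem A. ∎

## 9. Consequences and remarks

**Corollary 10.** Condition (c) characterizes the component spaces of attractors of finite families of contractions of complete metric spaces. Each such space is already the component space of a self-similar subset of $\mathbb R$, defined by at most $n_0$ maps $x\mapsto(x+\tau_i)/d$.

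*Proof.* The contractions induce continuous maps of the component space. The quotient map is uniformly continuous, so these maps make the component space a topological fractal. Theorem C then gives (c). For the converse, take the set $M$ in the proof of Proposition 2. ∎

**The exception in (c) is caused by finite generation.** Let $K\subset\mathbb R$ be any nonempty compact totally disconnected set. Replace the points of a countable dense subset of $K$ by intervals of summable lengths. This gives a compact set $M$, equal to the closure of its interior, with ordered component space $K$.

For each $x$ in a countable dense subset of $\operatorname{int}M$, choose an integer $n\ge2$ so large that the homothety with centre $x$ and ratio $1/n$ maps $M$ into $M$. As in Step 3 of Proposition 2, the corresponding monomials generate some $G\in\mathcal G$ with $\mathcal J_G\cong K$ as ordered spaces.

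**What remains open.** The constants $n_0$ and $d$ obtained here are large, and I have not optimized them. For finitely generated semigroups, when the isolated points are dense, the results above determine the possible homeomorphism types of $\mathcal J_G$ but not all its possible order types.
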